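# Power-law suppression of the Fermi surface jump by dipole conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional lattice fermions that conserve charge and dipole moment, a class which includes the dipolar Fermi-Hubbard model of tilted optical lattices. We prove that no periodic ground state with a bounded long-wavelength density susceptibility is a Fermi liquid. If the bound extends to weak potentials of finite amplitude, the momentum distribution is Hölder continuous in mean square along every smooth curve. The exponent is set explicitly by the compressibility and the dipole hopping. These results hold at any coupling and filling, and for composite fermion operators as well as the bare fermion. A solvable model shows that the resulting bound on the Fermi surface exponent is optimal up to a numerical factor.

---

***Introduction:*** A Fermi liquid can be recognized from its ground state alone: its momentum distribution jumps at the Fermi surface by the quasiparticle residue $Z$ [1,2]. Showing that interactions remove this jump is difficult in more than one dimension. Most candidate non-Fermi liquids (NFLs) are reached through a mean-field ansatz, followed by an approximate treatment of a strongly coupled field theory. It is therefore useful to find settings where $Z=0$ follows from general principles.

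Lake and Senthil [3] and Anakru and Bi [4] proposed that dipole conservation produces an NFL. In their picture dipoles condense and the fermions acquire a Fermi surface. The transverse Goldstone mode then acts as a gauge field, giving a self-energy $\Sigma\sim\omega^{2/3}$. The longitudinal mode decouples in the analysis of Ref. [4]. These conclusions rest on an assumed low-energy theory and on approximations to it.

The rigorous work closest to this problem concerns symmetry breaking [5,6]. Kapustin and Spodyneiko [5] showed that in 2d the dipole symmetry is unbroken at $T>0$, and that the charge symmetry is unbroken at $T=0$ if the compressibility is finite. Both statements allow a ground state with a Fermi surface jump, since such a state need only break the dipole symmetry.

In this work we rule out the jump directly from the microscopic Hamiltonian, assuming only that the compressibility is bounded, and we obtain a power-law bound on whatever singularity replaces it. The mechanism involves only density fluctuations. It resembles the one found by RPA and bosonization for fermions with logarithmic interactions [7,8], although here all interactions have finite range.

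***Dipole-conserving fermions:*** We work on $\mathbb Z^2$, with finitely many fermion modes per site and site occupations $n_r$. Any translation-invariant finite-range Hamiltonian, including its chemical potential, can be sorted according to how its terms move charge:

$$H=\sum_{r,m}H_{r,m},\qquad [n_{r+s},H_{r,m}]=m_sH_{r,m},\qquad H_{r,m}^\dagger=H_{r,-m}.\tag{1}$$

Here $m$ runs over finitely many integer patterns of finite support. Charge and dipole conservation say that $\sum_sm_s=0$ and $\sum_s s\,m_s=0$. The Fourier transform $\hat m(q)=\sum_sm_se^{-iq\cdot s}$ is therefore $O(q^2)$, and for some $K>0$

$$\mathcal K(q)\equiv\frac12\sum_m\|H_{0,m}+H_{0,-m}\|\,|\hat m(q)|^2\le K|q|^4 .\tag{2}$$

For example, the dipolar Fermi-Hubbard model (DFHM) of Ref. [3] consists of density interactions and the hoppings $-t_d(d_r^{a\dagger}d^a_{r+b}+h.c.)$. Here $d^a_r=c_r^\dagger c_{r+a}$ and $b\in\{2a,a\pm\bar a\}$, with $a,\bar a$ the two lattice directions. Each hopping has $|\hat m|^2\le(q\cdot a)^2(q\cdot b)^2$. Thus $\mathcal K\le t_d(6q_x^4+6q_y^4+4q_x^2q_y^2)$, and we may take $K=6t_d$.

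Let $|0\rangle$ be an infinite-volume ground state, so that $H\ge0$ and $H|0\rangle=0$ on the Hilbert space generated from it by local operators. We take the state to be periodic, with any unit cell. It may break the dipole symmetry. We write

$$\delta n[h]=\sum_rh_r\,(n_r-\langle n_r\rangle),\qquad \|h\|^2=\sum_rh_r^2,\qquad \int_q=\int\frac{d^2q}{(2\pi)^2}.$$

We call $h$ *slow* if it is real and summable and $\hat h$ is supported in $|q|\le q_0$. The cutoff $q_0\in(0,\pi)$ is fixed but may be arbitrarily small.

We use two versions of the statement that the compressibility is at most $\chi$. The first bounds the linear static susceptibility:

$$2\langle0|\delta n[h]\,H^{-1}\delta n[h]|0\rangle\le\chi\|h\|^2\quad\text{for all slow }h.\tag{L}$$

This is part of Landau's phenomenology. The second asks that the corresponding bound on the energy survive at small finite amplitude. That is, for some $h_0>0$,

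$$H-\delta n[h]\ge-\tfrac12\chi\|h\|^2\quad\text{for all slow }h\text{ with }\|h\|\le h_0.\tag{S}$$

The ideal 2d Fermi gas in the continuum is known to obey an inequality of the form (S) [9]. Some assumption of this kind is unavoidable, since $H=0$ conserves dipole moment and has the Fermi sea among its ground states.

The two constants combine into the dimensionless number

$$\eta=\frac1{4\pi\sqrt{\chi K}},\tag{3}$$

which for the DFHM equals $1/(4\pi\sqrt{6\chi t_d})$.

***Bounds on the momentum distribution:*** Let $\psi_x$ be the translates of any fermionic operator of finite support that removes $Q\ge1$ particles. The bare fermion has $Q=1$, as does any local number-conserving dressing of it. Define

$$G(r)=\overline{\langle\psi^\dagger_{x+r}\psi_x\rangle},\qquad n_\psi(k)=\sum_re^{ik\cdot r}G(r),\tag{4}$$

where the bar averages $x$ over a unit cell. Pointwise values of $n_\psi$ are defined by a smooth cutoff on the sum (App. C). Below, $\Gamma$ is any compact regular $C^1$ curve in the Brillouin zone, closed or not, and $\int_\Gamma$ is taken with respect to arc length.

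**Theorem 1.** *Assume (S).*

*(a) For every $0<\beta<\min(1,Q^2\eta/12)$ there is a constant $C$ such that, for all $q$ and $q'$,*

$$\Big(\int_\Gamma dk\,\big|n_\psi(k+q)-n_\psi(k+q')\big|^2\Big)^{1/2}\le C\,|q-q'|^{\beta}.\tag{5}$$

*(b) For every $0<\eta'<\eta$ there is a constant $C$ such that $|G(r)|\le C|r|^{-Q^2\eta'}$.*

**Theorem 2.** *Assume only (L). At almost every $k\in\Gamma$ where $n_\psi$ has a limit from each side of $\Gamma$, the two limits agree.*

Theorem 2 excludes a Landau Fermi liquid in every Hamiltonian of this class: either the susceptibility is unbounded at long wavelengths, or $Z=0$.

Theorem 1 makes this quantitative. Suppose the bare fermion has a singularity $|k-k_F|^\alpha$ on a curved Fermi surface, with the corresponding decay $G\sim r^{-3/2-\alpha}$. Then

$$\alpha\ \ge\ \max\big(\eta/12,\ \eta-3/2\big).\tag{6}$$

Part (b) is a zero-temperature version of the McBryan-Spencer bound [10,11]. A Fermi liquid already has $G\sim r^{-3/2}$, so part (b) excludes it only when $\eta>3/2$. In the DFHM this would require $\chi t_d<1/(216\pi^2)$. Part (a) applies at every $\eta$ and is our main result.

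The proofs are given in Apps. A–C, and we now describe the idea. We probe $n_\psi$ at momentum resolution $1/R$ with

$$W_R(k)=\sum_rw(r/R)\,e^{ik\cdot r}G(r),\tag{7}$$

where $w(s)$ is smooth and supported in $1/2\le|s|\le2$. For suitable $w$, $W_R(k_F)$ tends to a nonzero multiple of $Z$. We will show that

$$\int_\Gamma dk\,|W_R(k+q)|^2\le
\begin{cases}C\,R^{-Q^2\eta'/6}&\text{under (S)},\\ C/\ln R&\text{under (L)},\end{cases}\tag{8}$$

uniformly in $q$ and $R\ge2$. There are three steps.

First, divide a region of size $\sim R$ into $Y\sim(R/\ell)^2$ cells of size $\ell$. Around cell $y$, form the weighted charge $X_y=\delta n[F_y]$. The profile $F_y$ equals $\Lambda\simeq\ln(R/\ell)$ on the cell and falls logarithmically to zero. Dipole conservation limits the fluctuations of $X_y$ to order $\sqrt\Lambda$. The projectors $\Pi_y^+$ onto $X_y\ge Q\Lambda/2$ and $\Pi_y^-$ onto $X_y<-Q\Lambda/2$ therefore describe rare events.

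Second, for $x$ in the cell, $\psi_x$ lowers $X_y$ by exactly $Q\Lambda$. Hence

$$\psi_x=\psi_x\Pi_y^++\Pi_y^-\psi_x.\tag{9}$$

The first term nearly annihilates $|0\rangle$ and the second nearly annihilates $\langle0|$. Both anticommute with distant fermions. This splitting plays the role that the separation into positive and negative frequencies plays in gapped systems [12].

Third, a wavepacket contains many cells, and the small errors from different cells could add coherently. We show that Fermi statistics prevents this from happening at many momenta at once. The loss disappears after averaging over $P\gtrsim Y$ momenta spaced by $1/\ell$. A curve supplies $P\sim\ell$ such momenta, so we can take $\ell\sim R^{2/3}$, which gives (8).

***A solvable model:*** To see how much room is left in (6), place an oscillator with $[\theta_r,\pi_r]=i$ on each site. Let the charge be $n_r=\pi_r+c_r^\dagger c_r$, and consider

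$$H_{\rm sol}=\sum_r\Big[\frac{n_r^2}{2\chi}+\frac K2(\nabla^2\theta_r)^2-\mu c_r^\dagger c_r\Big]-t\sum_{r,a}\big(c_r^\dagger e^{i(\theta_{r+a}-\theta_r)}c_{r+a}+h.c.\big).\tag{10}$$

The hopping is that of the dipole condensate in Ref. [3], with a purely longitudinal Goldstone field. The oscillator part is the Lifshitz model that describes the Bose-Einstein insulator [13]. Because it contains oscillators, $H_{\rm sol}$ is not literally of the form (1). It does conserve dipole moment, and $\chi$ and $K$ have the same meaning as above.

In App. D we show that

$$G(r)\simeq c_0\,|r|^{-\eta}\,G_0(r),\tag{11}$$

where $G_0$ is the free fermion correlator. The model has a sharp Fermi surface with $\alpha=\eta$. Thus (6) is within a factor of 12 of the exact answer for every $\eta$, and the ratio tends to one at large $\eta$. In 3d the same model has $Z>0$, so the restriction on the dimension matters.

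***Experimental considerations:*** In a tilted lattice, the measured fermion differs from that of the DFHM by the frame change of the high-frequency expansion. At any finite order it is still a local operator with $Q=1$, so the theorems apply to it.

Dipole conservation is also only approximate. A static finite-range perturbation of strength $t'$ that conserves only charge replaces (2) by

$$\mathcal K(q)\le K\big(|q|^4+q^2/\xi^2\big),\qquad \xi\sim\sqrt{K/t'}.\tag{12}$$

If the perturbed ground state obeys (S), the first line of (8) remains valid for $R\le\xi$, with a constant independent of $\xi$ (App. A). The jump seen at resolution $1/R$ is therefore suppressed by a power of $R$ throughout this window. We make no claim about longer distances or about heating.

***Discussion:*** We have shown that in 2d, dipole conservation and a bounded compressibility are incompatible with a Fermi surface jump. Neither a pattern of symmetry breaking nor an effective field theory enters the proof.

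The results also constrain effective theories. A propagator $[i\,{\rm sgn}(\omega)|\omega|^{2/3}-v_Fk_\perp]^{-1}$ gives $\alpha=1/2$. By (6), it cannot describe the physical fermion when $\eta>2$. The solvable model suggests that the longitudinal mode generally multiplies the correlator of the gauge theory by a nonuniversal power of $r$, though we have not proved this.

Several questions remain open. We have not derived (L) or (S) for the DFHM, nor shown that its dipoles condense. Our bounds concern equal-time correlations and do not determine the frequency dependence of $\Sigma$. They also allow singularities at isolated momenta. Finally, we do not know whether $\alpha\ge\eta$ holds in general.

---

## Appendix A: Charge fluctuations

In this appendix we bound the distribution of $\delta n[f]$. In all appendices, $C$ denotes constants that are independent of $R,\ell,\rho,P,Y$ and of the momenta. They may depend on the Hamiltonian, the unit cell, and $\chi,q_0,h_0,\psi,w,\Gamma,\eta'$.

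### 1. A Gaussian bound

**Lemma 1.** *Let $f$ be slow, with $\hat f$ smooth. Under (L),*

$$\langle\delta n[f]^2\rangle\le\frac12\int_q\sqrt{\chi\mathcal K}\,|\hat f|^2.\tag{A1}$$

*Under (S), for every $\kappa>1$ there is a $\delta_0>0$ such that*

$$\ln\langle e^{\delta n[f]}\rangle\le\frac\kappa4\int_q\sqrt{\chi\mathcal K}\,|\hat f|^2\tag{A2}$$

*whenever $\int_q|q||\hat f|\le\delta_0$ and $\int_q\mathcal K|\hat f|^2\le\delta_0^2$.*

The variance bound (A1) is a form of the sum rule inequality used in Refs. [5,14]. The exponential bound (A2) is what produces power laws.

*Proof.* Fix a small $\omega_0>0$ and set

$$\omega(q)=\sqrt{\mathcal K(q)/\chi+\omega_0^2},\qquad \hat f_\tau=e^{-\tau\omega}\hat f .$$

Since $\omega$ is smooth, even and at least $\omega_0$, both $f_\tau$ and $\dot f_\tau=\partial_\tau f_\tau$ are slow, and $f_\tau\to0$ in $\ell^1$. Moreover,

$$\int_q\mathcal K|\hat f_\tau|^2\le\chi\|\dot f_\tau\|^2,\qquad\int_0^\infty d\tau\,\|\dot f_\tau\|^2=\frac12\int_q\omega|\hat f|^2.\tag{A3}$$

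Let $|\Phi_\tau\rangle=e^{\delta n[f_\tau]/2}|0\rangle$ and $\mathcal Z_\tau=\langle\Phi_\tau|\Phi_\tau\rangle$. Write $\langle\cdot\rangle_\tau$ for normalized expectations in this state. With $u_{r,m}=\sum_sm_sf_\tau(r+s)$, Eq. (1) and $H|0\rangle=0$ give

$$H|\Phi_\tau\rangle=-\sum_{r,m}(e^{u_{r,m}/2}-1)H_{r,m}|\Phi_\tau\rangle .$$

The sum converges in norm because $f_\tau$ is summable. Taking the real part of the expectation value,

$$\langle H\rangle_\tau=-\frac12\sum_{r,m}\big[\cosh(u_{r,m}/2)-1\big]\langle H_{r,m}+H_{r,-m}\rangle_\tau .$$

Now $|u_{r,m}|\le\int_q|\hat m||\hat f|\le C\delta_0$. For small $\delta_0$ the square bracket is therefore at most $\kappa u_{r,m}^2/8$. By Parseval's identity and (A3),

$$\langle H\rangle_\tau\le\frac\kappa8\int_q\mathcal K|\hat f_\tau|^2\le\frac{\kappa\chi}8\|\dot f_\tau\|^2 .$$

We apply (S) with $h=-\dot f_\tau/2$. This is allowed for small $\delta_0$ and $\omega_0$, since $4\|h\|^2\le\delta_0^2/\chi+\omega_0^2\|f\|^2$. We find

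$$-\partial_\tau\ln\mathcal Z_\tau=2\langle\delta n[h]\rangle_\tau\le2\langle H\rangle_\tau+\chi\|h\|^2\le\frac{\kappa\chi}2\|\dot f_\tau\|^2 .$$

Integrating over $\tau$, using $\mathcal Z_\infty=1$ and (A3), and sending $\omega_0\to0$ proves (A2).

For (A1), let $|v\rangle=\delta n[f_\tau]|0\rangle$. Its energy is half the expectation of a double commutator:

$$\langle v|H|v\rangle=-\frac12\sum_{r,m}u_{r,m}^2\langle H_{r,m}\rangle\le\frac12\int_q\mathcal K|\hat f_\tau|^2 .$$

By Cauchy-Schwarz, (A3) and (L),

$$-\partial_\tau\langle v|v\rangle\le\langle v|H|v\rangle+\langle\dot v|H^{-1}|\dot v\rangle\le\chi\|\dot f_\tau\|^2 .$$

Integrating and sending $\omega_0\to0$ gives (A1). ∎

### 2. Logarithmic profiles

For $\rho\ge6\ell$, let $\Lambda=\ln(\rho/3\ell)$ and define on $\mathbb R^2$

$$F^{0}(x)=\min\{\Lambda,\max\{0,\ln(\rho/|x|)\}\},\qquad F=F^0*\zeta_\ell .$$

Here $\zeta_\ell(x)=\ell^{-2}\zeta(x/\ell)$, where $\zeta\ge0$ is a fixed smooth function of unit integral supported in the unit disc. The profile satisfies:

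- $F=\Lambda$ for $|x|\le2\ell$;
- $F=0$ for $|x|\ge\rho+\ell$;
- $\int|\nabla F|^2\le\int|\nabla F^0|^2=2\pi\Lambda$.

For a site $y$, let $F_y$ be the restriction of $F(\cdot-y)$ to the lattice, and put $X_y=\delta n[F_y]$.

**Lemma 2.** *Assume (S), and fix $0<\eta'<\eta$ and $s_0>0$. There is an $\ell_0$ such that*

$$\langle e^{sX_y+s'X_{y'}}\rangle\le2\exp\frac{(s^2+s'^2)\Lambda}{8\eta'}\tag{A4}$$

*for all $\ell\ge\ell_0$, $|s|,|s'|\le s_0$ and $|y-y'|>2(\rho+\ell)$. Under (L), $\langle X_y^2\rangle\le C\Lambda$ for $\ell\ge1$.*

*Proof.* The distribution $-\nabla^2F^0$ is $2\pi$ times the difference of the uniform probability measures on the circles of radii $3\ell$ and $\rho$. Hence

$$|\hat F(q)|\le4\pi|\hat\zeta(\ell q)|/q^2,\qquad\int|\nabla^4F|\le C/\ell^2.\tag{A5}$$

Choose a smooth even function $0\le g\le1$ that equals 1 for $|q|\le q_0/2$ and 0 for $|q|\ge q_0$. Split $F=F_<+F_>$, with $\hat F_<=g\hat F$.

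We have $F_>=J*\nabla^4F$, where $\hat J=(1-g)/|q|^4$. The function $\hat J$ and all its derivatives are integrable, so $J$ is bounded and decays faster than any power. With (A5), this gives $\sum_{r\in\mathbb Z^2}|F_>(r)|\le C/\ell^2$. The operator norm of $\delta n[F_>]$ is thus at most $C/\ell^2$. All densities commute, so for large $\ell$ we may replace $F$ by $F_<$ in (A4) at the cost of the factor 2.

Since $q_0<\pi$, the lattice restriction of $F_<$ has Fourier transform $g\hat F$ and is slow. By (A5),

$$\int_q|q||\hat F_<|\le C/\ell,\qquad \int_q\mathcal K|\hat F_<|^2\le C/\ell^2 .$$

For large $\ell$ we can therefore use (A2) with $\kappa=\eta/\eta'$.

The two translates of $F$ have disjoint supports, so their gradient energies add. Multiplication by $g$ can only lower the total. The right side of (A2) is then at most $\frac\kappa4\sqrt{\chi K}\cdot2\pi\Lambda(s^2+s'^2)$, which is the exponent in (A4). The last claim follows in the same way from (A1). ∎

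Now apply the exponential Markov inequality to (A4), with $s=\pm2Q\eta'$ and $s'=0$. Under (L), use Chebyshev's inequality instead. The result is

$$\langle\Pi_y^\pm\rangle\le\begin{cases}2e^{-Q^2\eta'\Lambda/2}&\text{under (S)},\\ C/\Lambda&\text{under (L)}.\end{cases}\tag{A6}$$

### 3. Weakly broken dipole symmetry

Lemma 1 uses only charge conservation. Suppose that (12) holds and $\rho\le\xi$. The new contribution to $\int_q\mathcal K|\hat F_<|^2$ is at most $2\pi K\Lambda/\rho^2\le C/\ell^2$, so (A2) still applies.

Since $|\hat F|\le C\min(\rho^2,q^{-2})$, the exponent in (A4) grows by at most

$$C\xi^{-1}\int_q|q||\hat F|^2\le C\rho/\xi\le C.$$

Only the prefactor in (A6) changes. The derivation of (8) in App. C uses the Hamiltonian only through (A6), with $\rho=R/10$. It therefore holds for all $R\le\xi$.

## Appendix B: Matrices of fermion operators

In this appendix we prove the inequality behind the third step of the argument. We normalize $\|\psi_x\|\le1$, and let $\psi_x$ be supported in the square of half-width $r_0$ about $x$. For a finite set of sites $B$, define

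$$\psi_B(k)=\sum_{x\in B}e^{-ik\cdot x}\psi_x .$$

**Lemma 3.** *Let $\ell$ be a positive integer, and let $B_1,\dots,B_Y$ be disjoint sets of sites, each contained in an $\ell\times\ell$ square. Let $k_1,\dots,k_P$ have mutual distances at least $1/\ell$ on the Brillouin torus, and put $T_{jy}=\psi_{B_y}(k_j)$. Then for any vectors $|v_y\rangle$,*

$$\sum_{j=1}^P\Big\|\sum_{y=1}^YT_{jy}|v_y\rangle\Big\|^2\le C\ell^2(P+Y)\sum_{y=1}^Y\langle v_y|v_y\rangle.\tag{B1}$$

*Also, $\|\sum_x\varphi_x\psi_x\|^2\le C\sum_x|\varphi_x|^2$ for any coefficients $\varphi_x$. The constants depend only on $r_0$.*

Bounding the entries of $T$ separately would give $PY$ in place of $P+Y$.

*Proof. Step 1: independent modes.* First let $T$ be a $P\times Y$ matrix whose entries are independent canonical fermions $c_{jy}$. Then

$$T^\dagger T=\sum_{y,y'}e_{yy'}\otimes E_{yy'},\qquad E_{yy'}=\sum_jc_{jy}^\dagger c_{jy'},$$

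where $e_{yy'}$ are matrix units. The $E_{yy'}$ represent $\mathfrak{gl}(Y)$, and the spectrum of such a matrix of generators is known [15]. We recall the argument.

On the irreducible representation with highest weight $\lambda$, the Casimir $\mathcal C=\sum E_{yy'}E_{y'y}$ equals $\sum_i\lambda_i(\lambda_i+Y+1-2i)$. In Fock space $\lambda_i\le P$, because $E_{ii}\le P$.

The tensor product with the dual fundamental representation has generators $E_{yy'}-e_{y'y}$. Its Casimir is $\mathcal C+Y-2T^\dagger T$, and its irreducible components have highest weights obtained by lowering a single $\lambda_i$ by one. Comparing Casimirs shows that the eigenvalues of $T^\dagger T$ have the form $\lambda_i+Y-i$. Hence

$$\|T\|^2\le P+Y-1 .$$

*Step 2: canonical $\psi_x$.* Now suppose the $\psi_x$ obey canonical anticommutation relations. Modes with different $y$ are independent, while

$$(M_y)_{jj'}\equiv\{T_{jy},T_{j'y}^\dagger\}=\sum_{x\in B_y}e^{-i(k_j-k_{j'})\cdot x}.$$

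The large sieve inequality [16] gives $0\le M_y\le C_1\ell^2$. To see this, pick $x^0\in B_y$ and bound the indicator function of $B_y$ by $4\prod_a\max(0,1-|x_a-x^0_a|/2\ell)$. This can only increase $M_y$ as a quadratic form. The new matrix elements are products of Fejér kernels, bounded by $C\ell^2\prod_a[1+\ell^2(k_j-k_{j'})_a^2]^{-1}$, with momentum differences taken in $[-\pi,\pi]^2$. By the separation of the momenta, the row sums are at most $C_1\ell^2$.

Introduce auxiliary canonical fermions $\tilde d_{jy}$. The operators

$$c_{jy}=\frac1{\sqrt{C_1}\,\ell}\Big[T_{jy}+\sum_{j'}\big(\sqrt{C_1\ell^2-M_y}\big)_{jj'}\,\tilde d_{j'y}\Big]$$

are independent canonical fermions. Projecting on both sides onto the auxiliary vacuum returns $T/(\sqrt{C_1}\ell)$ and cannot increase the norm. Step 1 now gives (B1).

*Step 3: general $\psi_x$.* Split the lattice into $(2r_0+1)^2$ sublattices, on each of which the $\psi_x$ have disjoint supports. Split $\psi_x$ into its Hermitian and anti-Hermitian parts. By the triangle inequality, it suffices to treat Hermitian fermionic operators $A_x$ with disjoint supports and $\|A_x\|\le1$.

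Add auxiliary Majorana operators $z_x,z_x'$ and set

$$\gamma_x^\pm=A_x\pm\sqrt{1-A_x^2}\;z_x,\qquad c_x^\pm=\tfrac12(\gamma_x^\pm+iz_x').$$

The square root has even fermion parity and commutes with $A_x$ and $z_x$. Each $\gamma_x^\pm$ is therefore Hermitian and squares to one, and those at different $x$ anticommute.

It follows that each of the four families $\{c_x^+\}$, $\{c_x^{+\dagger}\}$, $\{c_x^-\}$, $\{c_x^{-\dagger}\}$ obeys canonical anticommutation relations. Since

$$A_x=\frac12\sum_\pm\big(c_x^\pm+c_x^{\pm\dagger}\big),$$

Step 2 and the triangle inequality prove (B1). The last claim follows from the same decomposition, because it holds with $C=1$ for canonical fermions. ∎

## Appendix C: Proofs of the theorems

By Lemma 3, $0\le|B|^{-1}\langle\psi_B(k)^\dagger\psi_B(k)\rangle\le C$. As $B$ runs over growing squares, the Fourier coefficients of this function tend to $G(r)$. Thus $n_\psi$ is a bounded function.

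Writing $w(s)=\int_p\hat w(p)e^{ip\cdot s}$, with $p$ running over $\mathbb R^2$, we have

$$W_R(k)=\int_p\hat w(p)\,n_\psi(k+p/R),\qquad\int_p\hat w(p)=w(0)=0.\tag{C1}$$

### 1. A bound for separated momenta

**Lemma 4.** *Let $\ell$ be an integer with $\ell_0\le\ell\le R/60$, where $\ell_0$ is a sufficiently large constant. If $k_1,\dots,k_P$ have mutual distances at least $1/\ell$, then*

$$\sum_{j=1}^P|W_R(k_j)|^2\le C\,(P+R^2/\ell^2)\,\epsilon,\tag{C2}$$

*where $\epsilon=(\ell/R)^{Q^2\eta'/2}$ under (S), and $\epsilon=1/\ln(R/\ell)$ under (L).*

*Proof.* Let $B$ be a square contained in $|x|\le R/20$, whose side is at least $R/40$ and is a period of the state in both directions. Let $D$ be the set of sites with $R/3\le|x|\le3R$. Whenever $x\in B$ and $w((x'-x)/R)\ne0$, we have $x'\in D$. Therefore

$$W_R(k)=\frac1{|B|}\int_p\hat w(p)\,\big\langle\psi_D(k+p/R)^\dagger\,\psi_B(k+p/R)\big\rangle .$$

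A common shift preserves the separation of the $k_j$, and $\hat w$ is integrable. By Minkowski's inequality, it suffices to prove

$$\sum_j\big|\langle\psi_D(k_j)^\dagger\psi_B(k_j)\rangle\big|^2\le CR^4(P+R^2/\ell^2)\,\epsilon.\tag{C3}$$

Cut $B$ into $Y\le CR^2/\ell^2$ cells $B_y$, each contained in an $\ell\times\ell$ square and labelled by one of its sites $y$. Define $X_y$ as in App. A with $\rho=R/10$, so that $\Lambda=\ln(R/30\ell)$. Equation (A6) gives $\langle\Pi_y^\pm\rangle\le C\epsilon$.

For $\ell\ge3r_0$, the profile $F_y$ equals $\Lambda$ on the support of $T_{jy}=\psi_{B_y}(k_j)$. Hence $X_yT_{jy}=T_{jy}(X_y-Q\Lambda)$, which implies $T_{jy}(1-\Pi_y^+)=\Pi_y^-T_{jy}$. Summing over cells,

$$\psi_B(k_j)=a_j+b_j^\dagger,\qquad a_j=\sum_yT_{jy}\Pi_y^+,\qquad b_j=\sum_yT_{jy}^\dagger\Pi_y^- .$$

Apply Lemma 3 with $|v_y\rangle=\Pi_y^+|0\rangle$. Apply it again to $\psi^\dagger$ and the momenta $-k_j$, with $|v_y\rangle=\Pi_y^-|0\rangle$. Together these give

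$$\sum_j\big(\|a_j|0\rangle\|^2+\|b_j|0\rangle\|^2\big)\le C\ell^2(P+Y)\,Y\epsilon\le CR^2(P+Y)\,\epsilon.\tag{C4}$$

The operator $b_j$ is fermionic and supported in $|x|\le R/6$, which is disjoint from the support of $\psi_D$. Thus $b_j^\dagger$ anticommutes with $\psi_D^\dagger$. Lemma 3 also gives $\|\psi_D\|\le CR$. Consequently

$$\big|\langle\psi_D^\dagger\psi_B\rangle\big|=\big|\langle\psi_D^\dagger a_j\rangle-\langle b_j^\dagger\psi_D^\dagger\rangle\big|\le CR\,\big(\|a_j|0\rangle\|+\|b_j|0\rangle\|\big).$$

Squaring, summing over $j$ and using (C4) proves (C3). ∎

### 2. Averaging along a curve

We now derive (8). Bounded values of $R$ are absorbed into $C$, so take $R$ large and set $\ell=\lfloor R^{2/3}\rfloor$.

Tile the Brillouin zone by $(2\ell)^2$ squares of side $\pi/\ell$. Sort them into four classes by the parities of their two coordinates. Distinct squares in the same class are at least $\pi/\ell$ apart.

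The curve $\Gamma$ is a finite union of Lipschitz graphs. Any translate of it therefore meets at most $C\ell$ squares and has length at most $C/\ell$ in each. In each of these squares, choose $k_j$ to maximize $|W_R|$. Applying Lemma 4 to each class,

$$\int_\Gamma dk\,|W_R(k+q)|^2\le\frac C\ell\,\big(\ell+R^2/\ell^2\big)\,\epsilon\le C\epsilon .$$

Since $\ell/R\simeq R^{-1/3}$, this is (8).

### 3. Proof of Theorem 1

*(a)* Fix a smooth radial cutoff $v(s)$ that equals 1 for $|s|\le1$ and 0 for $|s|\ge2$. We define pointwise values by

$$n_\psi(k)=\lim_{i\to\infty}\sum_rv(r/2^i)\,e^{ik\cdot r}G(r).$$

The sum is a convolution with an approximate identity. The limit therefore agrees with the bounded function $n_\psi$ almost everywhere, and at all of its points of continuity.

With $w(s)=v(s)-v(2s)$, the definition reads

$$n_\psi=G(0)+\sum_{R=1,2,4,\dots}W_R .$$

Choose $\eta'=12\beta/Q^2<\eta$. By (8), $\|W_R(\cdot+q)\|_{L^2(\Gamma)}\le CR^{-\beta}$ for all $q$. The series thus converges in $L^2$, and almost everywhere, on every translate of $\Gamma$.

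The derivative $R^{-1}\partial_{k_a}W_R$ is again of the form (7), with $w$ replaced by $is_aw$. It obeys the same bound. Integrating it along the segment from $q'$ to $q$ and combining the two bounds gives

$$\|W_R(\cdot+q)-W_R(\cdot+q')\|_{L^2(\Gamma)}\le CR^{-\beta}\min(1,R|q-q'|).$$

For $0<\beta<1$, the sum over dyadic $R$ is at most $C|q-q'|^\beta$. This proves (5).

*(b)* Fix a large constant $\ell$, and let $\rho=|r|/3$ with $|r|$ large. Put

$$O=\psi_{x+r}^\dagger\psi_x,\qquad \Xi=s(X_{x+r}-X_x).$$

Then $e^{\Xi}Oe^{-\Xi}=e^{2sQ\Lambda}O$. Cauchy-Schwarz and (A4) give

$$|\langle O\rangle|\le e^{-2sQ\Lambda}\langle e^{2\Xi}\rangle^{1/2}\langle e^{-2\Xi}\rangle^{1/2}\le2\exp\big(-2sQ\Lambda+s^2\Lambda/\eta'\big).$$

At $s=Q\eta'$, the right side equals $2e^{-Q^2\eta'\Lambda}\le C|r|^{-Q^2\eta'}$. ∎

### 4. Proof of Theorem 2

Suppose $n_\psi$ has one-sided limits $n_\pm$ at $k\in\Gamma$. Let $\nu$ be the unit normal pointing to the $+$ side. For $\pm p\cdot\nu>0$, we have $n_\psi(k+p/R)\to n_\pm$. Dominated convergence in (C1) gives

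$$\lim_{R\to\infty}W_R(k)=\frac{n_+-n_-}2\int_p\hat w(p)\,{\rm sgn}(p\cdot\nu)=\frac{n_+-n_-}{2\pi i}\int_{-\infty}^\infty\frac{dt}t\,w(t\nu).\tag{C5}$$

Take $w(s)=s_aw_0(|s|)$, where $w_0\ge0$ is a nonzero smooth function supported in $[1/2,2]$. The last integral is then a positive multiple of $\nu_a$.

By the second line of (8) and Fatou's lemma, $(n_+-n_-)\nu_a=0$ at almost every such $k$. This holds for both $a=x$ and $a=y$, so $n_+=n_-$. ∎

## Appendix D: Solution of the model (10)

We use a slave-rotor change of variables [17], which in this model is exact. The operators $\tilde c_r=e^{i\theta_r}c_r$ are canonical fermions that commute with every $\theta_{r'}$ and $n_{r'}$, while $[\theta_r,n_{r'}]=i\delta_{rr'}$. In these variables,

$$H_{\rm sol}=\sum_r\Big[\frac{n_r^2}{2\chi}+\frac K2(\nabla^2\theta_r)^2\Big]-\mu\sum_r\tilde c_r^\dagger\tilde c_r-t\sum_{r,a}(\tilde c_r^\dagger\tilde c_{r+a}+h.c.).$$

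Charge and dipole rotations shift $\theta$ by an affine function and leave $n$ and $\tilde c$ fixed, so both are symmetries.

The ground state is the product of a Fermi sea and the oscillator vacuum. We choose $0<|\mu|<4|t|$, so that the Fermi surface $\Gamma$ is smooth. With $\hat q^2=\sum_a(2-2\cos q_a)$, the oscillators have frequencies $\sqrt{K/\chi}\;\hat q^2$ and variances

$$\langle|n_q|^2\rangle=\tfrac12\sqrt{\chi K}\,\hat q^2,\qquad\langle|\theta_q|^2\rangle=\frac1{2\sqrt{\chi K}\,\hat q^2}.$$

Completing the square in $n$ shows that (S) holds. The double commutator $[\delta n[f],[H_{\rm sol},\delta n[f]]]$ equals $K\|\nabla^2f\|^2$, so $K\hat q^4$ plays the role of $\mathcal K$. The charge fluctuations are Gaussian, and they saturate (A1) and (A2) with $\kappa=1$.

Since $c_r=e^{-i\theta_r}\tilde c_r$,

$$G(r)=G_0(r)\exp\Big[-\frac1{2\sqrt{\chi K}}\int_q\frac{1-\cos q\cdot r}{\hat q^2}\Big].$$

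The integral equals $\frac1{2\pi}\ln|r|+{\rm const}+O(|r|^{-2})$ [18]. This proves (11), with relative error $O(|r|^{-2})$. In 3d the integral tends to a finite constant, and the jump survives.

Finally, we check that (5) fails in this model for every $\beta>\eta$. By (11),

$$R^\eta W_R(k)=c_0\sum_r\tilde w(r/R)\,e^{ik\cdot r}G_0(r)+O(1/R),\qquad \tilde w(s)=|s|^{-\eta}w(s).$$

The error estimate uses $\sum_{|r|\le2R}|G_0(r)|\le CR$, which follows from Cauchy-Schwarz and $G_0\in\ell^2$.

Take $w=s_aw_0(|s|)$ and apply (C5) to the free Fermi sea. Then $R^\eta W_R(k)$ has a nonzero limit at every point of $\Gamma$ where $\nu_a\ne0$. On the other hand, (5) and (C1) would imply $\|W_R\|_{L^2(\Gamma)}\le CR^{-\beta}$. Hence $\beta\le\eta$.
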